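# Finite factorization ascends to monoid domains in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be an integral domain of characteristic zero and $M$ a torsion-free cancellative commutative monoid. We prove that $D[M]$ is a finite factorization domain if and only if $D$ and $M$ have the finite factorization property and the unit group of $M$ has type zero. This settles the ascent problem for finite factorization in characteristic zero. In characteristic $p$ we prove the same classification under a condition on denominators, and we reduce what remains of the problem to rank one.

## 1. Introduction

Monoids are commutative, cancellative, torsion-free and written additively. We write $\operatorname{gp}(M)$ for the group of differences of $M$ and $U(M)$ for its unit group. The monoid is *reduced* if $U(M)=0$.

A monoid is a *finite factorization monoid* (FFM) if each element has finitely many divisors up to units. A domain is a *finite factorization domain* (FFD) if the same holds for each nonzero element [1]. A torsion-free abelian group $H$ has *type zero* if each nonzero $v\in H$ lies in $nH$ for only finitely many $n\ge1$.

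Consider the standard chain of properties

$$\text{unique}\Rightarrow\text{finite}\Rightarrow\text{bounded factorization}\Rightarrow\text{ACCP}\Rightarrow\text{atomic},$$

where ACCP is the ascending chain condition on principal ideals. For a field $K$ and a reduced monoid $M$, the first, third and fourth properties ascend from $M$ to $K[M]$ [7, 2]. The fifth does not [5]. The second has remained undecided.

> **Question** ([3, Question 1.1]; see also [9, §4]). If $K$ is a field and $M$ is a reduced FFM, is $K[M]$ an FFD?

The best previous results are the following.

- Kim [12, Theorem 3.25] proved in 1998 that if $\operatorname{gp}(M)$ has type zero, then $D[M]$ is an FFD exactly when $D$ is an FFD and $M$ is an FFM.
- Gotti [9] answered the Question positively for strongly increasing submonoids of $\mathbb Q_{\ge0}$.
- Benelmekki [3] answered it positively when $M\subseteq\mathbb Q_{\ge0}$ and $K$ is finitely generated over $\mathbb Q$. For arbitrary reduced FFMs and fields of characteristic zero, he treated the elements $\Phi(x^s)$ with $\Phi$ a product of cyclotomic polynomials.

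Our main theorem has no restriction on the coefficient field, the rank, or the denominators, and it allows units.

**Theorem A.** *Let $D$ be an integral domain of characteristic zero and let $M$ be a monoid. Then $D[M]$ is an FFD if and only if $D$ is an FFD, $M$ is an FFM, and $U(M)$ has type zero. In particular, the Question has a positive answer over every field of characteristic zero.*

For a prime $p$, let $w_p(n)$ be the least $k\ge1$ such that $n$ divides a sum $p^{j_1}+\dots+p^{j_k}$ with all $j_i\ge0$. Call a torsion-free abelian group $G$ *$p$-tame* if, for each nonzero $v\in G$, the function $w_p$ is bounded on $\{n: v\in nG\}$.

**Theorem B.** *The equivalence in Theorem A also holds if $D$ has characteristic $p>0$ and $\operatorname{gp}(M)$ is $p$-tame. In particular, it holds in every characteristic if each nonzero element of $\operatorname{gp}(M)$ is divisible in $\operatorname{gp}(M)$ by only finitely many primes.*

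The last condition is weaker than Kim's. It holds for every submonoid of $\mathbb Z[1/m]^r$.

For example, a monoid generated by an increasing sequence of positive rationals is an FFM [8]. Hence $\mathbb C[\langle 1-1/n:n\ge2\rangle]$ is an FFD, and $K[\langle 1-2^{-n}:n\ge1\rangle]$ is an FFD for every field $K$. Neither statement follows from the results listed above.

We do not settle the Question in characteristic $p$ when $\operatorname{gp}(M)$ is not $p$-tame. Section 7 reduces that case to submonoids of $\mathbb Q_{\ge0}$.

**Method.** The starting point is an idea of Bu, Gotti, Li and Zhao [4, §4.2], from their proof that $\mathbb Q[\mathbb N_0[3/4]]$ is atomic. They use Newton's identities to read the first gap of a product of cyclotomic polynomials from the power sums of its roots. They then constrain that gap by the Galois symmetry of these sums.

We apply this symmetry to every component of the logarithmic derivative of an arbitrary factor $g$ of $f=gh$. The roots of unity now come from the characters of the lattice of exponents, so $g$ need not be cyclotomic. The identity $dg/g=h\,dg/f$ turns the symmetry into four-term additive relations among the exponents of $g$ and $h$. These relations force a generating set of exponents to divide one of finitely many elements of $M$.

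Benelmekki [3] also passes from a symmetry to divisibility in $M$, using the symmetric support of cyclotomic products. General factors need not have symmetric support.

## 2. Preliminaries

Fix a translation-invariant total order on the group of exponents. For $z\neq0$, let $\operatorname{ord}z$ be the least element of $\operatorname{supp}z$. Call $z$ *normalized* if its lowest term is $1$. A *lattice* is a finitely generated torsion-free abelian group. From now on $\langle S\rangle$ is the subgroup generated by $S$. We use four standard facts, in which $K$ is a field.

**(F1)** Lowest and highest terms are multiplicative. Hence divisors of monomials are monomials, and the units of $D[M]$ are the $cx^u$ with $c\in D^\times$ and $u\in U(M)$.

**(F2)** If $\Lambda$ is a lattice, $K[\Lambda]$ is a Laurent polynomial ring. Each nonzero $z$ is uniquely $cx^{\operatorname{ord}z}$ times a product of normalized primes. The Newton polytope $N(z)$, which is the convex hull of $\operatorname{supp}z$ in $\Lambda\otimes\mathbb R$, satisfies $N(zz')=N(z)+N(z')$.

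**(F3)** Let $H\subseteq G$ be torsion-free abelian groups, $0\ne g\in K[H]$ and $h\in K[G]$. If $\operatorname{supp}(gh)$ lies in one coset of $H$, then $\operatorname{supp}h$ lies in that coset. To see this, decompose $h$ along the cosets.

**(F4)** If $H$ has type zero, then $K[H]$ is a UFD (Gilmer and Parker [7, §7]; see also [6, §14]).

### The setting of Sections 3 and 4

Let $K$ be algebraically closed, and let $L\subseteq\Lambda$ be lattices with $\Lambda/L$ finite. The fraction field of $K[\Lambda]$ decomposes as

$$K(\Lambda)=\bigoplus_{a+L\in\Lambda/L}K(L)\,x^a,$$

because the right side is a domain of finite dimension over $K(L)$. Write $z=\sum_\rho z_\rho$ accordingly, and define

$$\operatorname{sp}z=\{\rho\in\Lambda/L: z_\rho\ne0\}.$$

Then $\operatorname{sp}(zz')\subseteq\operatorname{sp}z+\operatorname{sp}z'$. For $z\in K[\Lambda]$, the set $\operatorname{sp}z$ is the image of $\operatorname{supp}z$. Each character $\chi\in X:=\operatorname{Hom}(\Lambda/L,K^\times)$ gives a field automorphism

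$$z\mapsto z^\chi=\sum_\rho\chi(\rho)z_\rho .$$

For a subgroup $\Lambda'\subseteq\Lambda$ and $\ell\in\operatorname{Hom}(\Lambda',\mathbb Z)$, let $\theta_\ell$ be the $K$-derivation of $K(\Lambda')$ with $\theta_\ell x^a=\ell(a)x^a$. It preserves each summand $K(\Lambda'\cap L)x^a$ of $K(\Lambda')$, and distinct summands lie in distinct summands of $K(\Lambda)$. Thus $\theta_\ell$ commutes with the characters, and

$$\operatorname{sp}(\theta_\ell z)\subseteq\operatorname{sp}z\qquad(z\in K(\Lambda')).\tag{1}$$

Now fix a factorization $f=gh$ with $0\ne f\in K[L]$ and $g,h\in K[\Lambda]$. Put $A=\operatorname{supp}g$ and $B=\operatorname{supp}h$, and assume

$$\operatorname{ord}g\in L,\qquad \Lambda=L+\langle A\rangle .$$

A *$k$-relation* is an expression

$$a_1+b_1+\dots+a_k+b_k\in L\qquad(a_i\in A,\ b_i\in B).$$

Let $L_k$ be the group generated by $L$ and all terms $a_i,b_i$ of all $k$-relations. Since $\operatorname{ord}g+\operatorname{ord}h\in L$, we have $L_k\subseteq L_{k+1}$. We will show that $L_k=\Lambda$ for a controlled value of $k$.

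**Lemma 1.** *Let $L\subseteq L'\subseteq\Lambda$, with $[\Lambda:L']$ invertible in $K$. If $g^\chi/g\in K$ for every $\chi\in X$ trivial on $L'/L$, then $L'=\Lambda$.*

*Proof.* Such a $\chi$ fixes the lowest term of $g$, so $g^\chi=g$. It is therefore trivial on $A$, and hence on $\Lambda/L$. Thus $\Lambda/L'$ has no nontrivial character. Its order is invertible in $K$, so it is trivial. ∎

## 3. Four-term relations in characteristic zero

In this section $\operatorname{char}K=0$. Put

$$\Sigma=\bigcup_{\ell\in\operatorname{Hom}(\Lambda,\mathbb Z)}\operatorname{sp}(\theta_\ell g/g).$$

**Lemma 2.** $\Sigma=-\Sigma$.

*Proof.* Let $\pi_1,\dots,\pi_r$ be the distinct normalized primes of $K[\Lambda]$ that divide some $g^\chi$. Write

$$g^\chi=c\,x^{\operatorname{ord}g}\prod_i\pi_i^{m_i(\chi)},\qquad P_i(\rho)=\sum_{\chi\in X}m_i(\chi)\,\chi(\rho)^{-1}.$$

Let $\rho\ne0$. Orthogonality of characters gives

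$$\Big(\frac{\theta_\ell g}{g}\Big)_\rho=\frac1{|X|}\sum_{\chi}\chi(\rho)^{-1}\frac{\theta_\ell g^\chi}{g^\chi}=\frac1{|X|}\sum_iP_i(\rho)\frac{\theta_\ell\pi_i}{\pi_i}.\tag{2}$$

The monomial factor contributes nothing, because $\sum_\chi\chi(\rho)^{-1}=0$.

We claim that $\rho\in\Sigma$ if and only if some $P_i(\rho)$ is nonzero. The forward implication is clear from (2). For the converse, suppose $P_i(\rho)\ne0$, and choose $\ell$ with $\theta_\ell\pi_i\ne0$. The support of $\theta_\ell\pi_i$ lies in that of $\pi_i$ and omits its least element $0$. So its width, the greatest exponent minus the least, is smaller than that of $\pi_i$. Widths add under multiplication, so $\pi_i\nmid\theta_\ell\pi_i$. The $i$th term is then the only term on the right of (2) with a pole along $\pi_i$. The sum is therefore nonzero, which proves the claim.

Each $P_i(\rho)$ is an integer combination of $|X|$th roots of unity. The automorphism $\zeta\mapsto\zeta^{-1}$ of the field they generate sends $P_i(\rho)$ to $P_i(-\rho)$. So these two numbers vanish together, and the lemma follows. ∎

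**Proposition 3.** *In characteristic zero, $\Lambda=L_2$.*

*Proof.* We have $\theta_\ell g/g=h\,\theta_\ell g/f$ with $f\in K[L]$. Hence every element of $\Sigma$ is the class of an element of $A+B$.

Let $\rho\in\Sigma$. By Lemma 2, $\rho$ and $-\rho$ are the classes of some $a_1+b_1$ and $a_2+b_2$. Their sum is a $2$-relation, so $\rho\in L_2/L$.

If $\chi$ is trivial on $L_2/L$, it therefore fixes every $\theta_\ell g/g$. Thus $\theta_\ell(g^\chi/g)=0$ for all $\ell$. In characteristic zero this gives $g^\chi/g\in K$. Apply Lemma 1. ∎

## 4. Relations in characteristic $p$

In this section $\operatorname{char}K=p>0$. Frobenius takes the place of complex conjugation, through a classical identity of Jacobson [11]. We include its proof.

**Lemma 4.** *Let $\Lambda'\subseteq\Lambda$ be a subgroup, $\theta=\theta_\ell$ with $\ell\in\operatorname{Hom}(\Lambda',\mathbb Z)$, and $e=\theta z/z$ with $0\ne z\in K(\Lambda')$. Then $e^p=e-\theta^{p-1}e$. Consequently $\operatorname{sp}e$ is closed under multiplication by $p$.*

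*Proof.* Both sides of the identity are additive in $e$, so we may assume $z=\sum c_ax^a\in K[\Lambda']$. Expand

$$z^{p-1}\theta z=\sum_{(a_1,\dots,a_p)}\ell(a_1)\,c_{a_1}\cdots c_{a_p}\,x^{a_1+\dots+a_p}.$$

The constant tuples contribute $(\theta z)^p$. The other tuples form orbits of size $p$ under rotation, and each orbit contributes $\theta(c_{a_1}\cdots c_{a_p}x^{a_1+\dots+a_p})$. Dividing by $z^p$ gives $e=e^p+\theta y$ for some $y\in K(\Lambda')$.

We have $\theta^p=\theta$ on $K[\Lambda']$. The same holds on $K(\Lambda')$, since every fraction can be written with a $p$th power as denominator. Applying $1-\theta^{p-1}$ to $e=e^p+\theta y$ gives the identity.

By (1), it follows that $\operatorname{sp}(e^p)\subseteq\operatorname{sp}e$. Also $(e^p)_\sigma=\big(\sum_{p\rho=\sigma}e_\rho\big)^p$, so $\operatorname{sp}(e^p)=\{p\rho:\rho\in\operatorname{sp}e\}$. ∎

**Proposition 5.** *If $n\Lambda\subseteq L$ and $k\ge w_p(n)$, then $\Lambda=L_{2k}$.*

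*Proof.* We may take $k=w_p(n)$. Choose $j_1,\dots,j_k$ with $n\mid\sum p^{j_i}$. Then

$$p^{j_1}\rho+\dots+p^{j_k}\rho=0\qquad\text{for all }\rho\in\Lambda/L.\tag{3}$$

*Step 1: $p$ does not divide $[\Lambda:L_k]$.* Otherwise there is $\ell\in\operatorname{Hom}(\Lambda,\mathbb Z)$ whose reduction modulo $p$ is nonzero and vanishes on $L_k$. Since $\Lambda=L+\langle A\rangle$, the element $\theta_\ell g$ is nonzero. Its support lies in $A\setminus L_k$.

Let $e=\theta_\ell g/g=h\,\theta_\ell g/f$, and pick $\rho\in\operatorname{sp}e$. By Lemma 4, each $p^{j_i}\rho$ lies in $\operatorname{sp}e$. It is thus the class of some $a_i+b_i$ with $a_i\in A\setminus L_k$ and $b_i\in B$. By (3) these terms form a $k$-relation. Hence $a_1\in L_k$, a contradiction.

In particular, $[\Lambda:L_{2k}]$ is prime to $p$.

*Step 2.* Let $\chi$ be trivial on $L_{2k}/L$, and put $u=g^\chi/g$. By Lemma 1 it suffices to prove $u\in K$. Suppose $u\notin K$.

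By unique factorization there is a largest power $q\ge1$ of $p$ such that $u$ is a $q$th power in $K(\Lambda)$. These $q$th powers form the field $K(q\Lambda)$. The derivations $\theta_\ell$ of $K(q\Lambda)$ act on $K(pq\Lambda)x^a$ by the scalars $\ell(a)$, so their common kernel is $K(pq\Lambda)$. Hence one of them, say $\theta$, gives $e:=\theta u/u\ne0$.

We have

$$u=g^\chi h/f,\qquad u^{-1}=g\,h^\chi/f.$$

By (1), each element of $\operatorname{sp}e$ is therefore the class of an element of $A+B+A+B$.

Let $\rho\in\operatorname{sp}e$. By Lemma 4 we can represent each $p^{j_i}\rho$ in this form. By (3) the result is a $2k$-relation. So $p^{j_1}\rho\in L_{2k}/L$, and Step 1 gives $\rho\in L_{2k}/L$. It follows that $e^\chi=e$.

The order $m$ of $\chi$ is prime to $p$, and $\prod_{i=0}^{m-1}u^{\chi^i}=1$. Taking logarithmic derivatives gives $me=0$, a contradiction. ∎

## 5. A uniform bound in characteristic $p$

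To use Proposition 5 we need one value of $k$ for all divisors of $f$. Directly from the definition,

$$w_p(p^j)=1,\qquad w_p(n)\le n,\qquad w_p(mn)\le w_p(m)\,w_p(n).\tag{4}$$

**Lemma 6.** *If each nonzero element of $G$ is divisible in $G$ by only finitely many primes, then $G$ is $p$-tame.*

*Proof.* By (4), it suffices to bound $w_p(r^j)$ independently of $j$ for each prime $r\ne p$. Choose $t\ge1$ with $r^2\mid p^t-1$, and let $r^c$ be the exact power of $r$ dividing $p^t-1$. For $j\ge c$, the class of $p^t$ generates the kernel of $(\mathbb Z/r^j)^\times\to(\mathbb Z/r^c)^\times$. So $p^i\equiv1-r^c\pmod{r^j}$ for some $i$. Then $r^j$ divides $p^i+(r^c-1)p^0$, and $w_p(r^j)\le r^c$. ∎

The case distinction in the next proof comes from the factorization theory of Ritt [13] and Gourin [10].

**Lemma 7.** *Let $K$ be algebraically closed of characteristic $p$. Let $G$ be $p$-tame, $L\subseteq G$ a lattice, and $0\ne f\in K[L]$. There is a $k$ with the following property. Suppose $L\subseteq\Lambda\subseteq G$ with $\Lambda/L$ finite, and $g$ divides $f$ in $K[\Lambda]$ with $\operatorname{ord}g\in L$. Then there is an $n$ with $w_p(n)\le k$ and $na\in L$ for all $a\in\operatorname{supp}g$.*

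*Proof.* Let $q$ be the largest power of $p$ dividing $[\Lambda:L]$, and put $\Lambda'=q\Lambda+L$. Then $[\Lambda':L]$ is prime to $p$, and $g^q$ divides $f^q$ in $K[\Lambda']$. So $g^q$ is a monomial of $K[L]$ times a product of normalized primes $\pi$ of $K[\Lambda']$. Each $\pi$ divides one of the finitely many normalized prime factors $F$ of $f$ in $K[L]$.

For each $F$ we find an integer $n_F$ that multiplies $\operatorname{supp}\pi$ into $L$ for all $\pi\mid F$, with $w_p(n_F)$ bounded independently of $\Lambda$. By (4), the integer $n=q\prod_Fn_F$ then works.

*Case 1: $\operatorname{supp}F$ lies on a line $\mathbb Qv$.* Fix $0\ne v\in\operatorname{supp}F$. By (F2), $\operatorname{supp}\pi\subseteq\mathbb Qv\cap\Lambda'$. This group is cyclic, with a generator $v/n_F$. Since $v\in n_FG$, tameness bounds $w_p(n_F)$.

*Case 2: $\operatorname{supp}F$ lies on no such line.* Then $N(F)$ has linearly independent vertices $v,v'$. Put

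$$\Delta=[L\cap(\mathbb Qv+\mathbb Qv'):\mathbb Zv+\mathbb Zv'],\qquad L_\pi=L+\langle\operatorname{supp}\pi\rangle,\qquad r=[L_\pi:L].$$

Two characters of $\Lambda'/L$ give the same conjugate of $\pi$ exactly when they agree on $L_\pi/L$. So $\pi$ has exactly $r$ conjugates. They are distinct normalized primes dividing $F$. Their product is invariant, so it lies in $K[L]$. By (F3) it divides $F$ in $K[L]$, and hence it equals $F$.

Thus $N(F)=rN(\pi)$, and $v/r,\ v'/r\in\operatorname{supp}\pi$. For $W=\mathbb Z\frac vr+\mathbb Z\frac{v'}r\subseteq L_\pi$ we obtain

$$r^2=[W:W\cap L]\,[W\cap L:\mathbb Zv+\mathbb Zv']\le r\Delta .$$

So $r\le\Delta$, and we take $n_F=\Delta!$. ∎

## 6. Proof of Theorems A and B

Write $G=\operatorname{gp}(M)$ and $U=U(M)$.

**Necessity.** Suppose $D[M]$ is an FFD. By (F1), nonassociate elements of $D$, and monomials with nonassociate exponents, remain nonassociate in $D[M]$. So $D$ is an FFD and $M$ is an FFM.

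If $0\ne v\in nU$, then $x^{v/n}-1$ divides $x^v-1$. For different $n$ these divisors are nonassociate, since their supports are not translates of each other. So $U$ has type zero.

**Sufficiency.** Assume the three conditions. In characteristic $p$, assume also that $G$ is $p$-tame. Let $K$ be an algebraic closure of the fraction field of $D$, and fix $0\ne f\in D[M]$.

*Step 1: normalization.* Let $E$ be a finite set of representatives, modulo $U$, of the divisors of $\operatorname{ord}f$ in $M$. Put $L=\langle E\cup\operatorname{supp}f\rangle$. Every divisor of $f$ is associate to a divisor $g$ with $\operatorname{ord}g\in E$. We consider only such $g$.

Write $f=gh$ in $D[M]$, with supports $A$ and $B$, and put $\Lambda=L+\langle A\rangle$. By (F3), $h\in K[\Lambda]$. By (F2),

$$A+B\subseteq N(f)\subseteq L\otimes\mathbb R.\tag{5}$$

Since $\operatorname{ord}h\in B\cap L$, we get $A\subseteq L\otimes\mathbb R$. So $\Lambda/L$ is finite, and we are in the setting of Section 2.

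*Step 2: relations of bounded length.* There is a $\kappa$, independent of $g$, with $\Lambda=L_\kappa$. In characteristic zero, take $\kappa=2$ by Proposition 3. In characteristic $p$, take $\kappa=2k$ with $k$ from Lemma 7, and apply Proposition 5.

*Step 3: one group contains all the supports.* The set

$$Z=M\cap L\cap\kappa N(f)$$

is a bounded subset of a lattice, so it is finite. It does not depend on $g$. By (5), the sum of any $\kappa$-relation lies in $Z$. All terms of the relation lie in $M$, so each of them divides an element of $Z$ in $M$.

Since $M$ is an FFM, all divisors of elements of $Z$ lie in $E'+U$ for one finite set $E'$. Put

$$H=U+L+\langle E'\rangle .$$

This group is independent of $g$, and $\Lambda=L_\kappa\subseteq H$. Hence every $g$ under consideration divides $f$ in $K[H]$.

*Step 4: $H$ has type zero.* The group $H/U$ is finitely generated. Let $t$ be the order of its torsion subgroup. Fix $0\ne v\in H$, and suppose $v=nv'$ with $v'\in H$.

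If $v$ has nonzero image in the lattice $(H/U)/\text{torsion}$, this bounds $n$. Otherwise $v'$ also has zero image, so $tv'\in U$ and $0\ne tv\in nU$. This bounds $n$ because $U$ has type zero.

*Step 5: counting.* By (F4), $K[H]$ is a UFD. So the divisors $g$ fall into finitely many classes up to factors $cx^a$ with $c\in K^\times$ and $a\in H$. Since $\operatorname{ord}g$ lies in the finite set $E$, they fall into finitely many classes up to $K^\times$.

Within one such class, $g$ is determined by its lowest coefficient. That coefficient divides the lowest coefficient of $f$ in the FFD $D$, so it takes finitely many values up to $D^\times$. Hence $f$ has finitely many nonassociate divisors in $D[M]$.

This proves Theorem A and the first assertion of Theorem B. The second assertion follows from Lemma 6. ∎

## 7. What remains in characteristic $p$

Lemma 2 fails in positive characteristic. Over $\mathbb F_2$, put $y=x^{1/(2^n-1)}$ and $T=y+y^2+y^4+\dots+y^{2^{n-1}}$. Then $(1+T)(T/y)=1+x$. For $g=1+T$ and $\theta=y\,d/dy$ we get $\theta g/g=T/(1+x)$. Its components occupy the classes $1,2,\dots,2^{n-1}$ modulo $2^n-1$, and a nonempty zero sum of these classes needs at least $n$ terms. This is an obstruction to our argument, not a counterexample to the Question.

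Tameness was used only in Case 1 of Lemma 7. This gives a reduction to rank one.

**Proposition 8.** *Let $K$ be algebraically closed of characteristic $p$. Suppose $K[P]$ is an FFD for every FFM $P\subseteq\mathbb Q_{\ge0}$. Then $D[M]$ is an FFD for every FFD $D\subseteq K$ and every reduced FFM $M$.*

*Proof.* Follow Section 6 with this field $K$. We only need the conclusion of Lemma 7 for the divisors $g$ considered there. Keep the notation of that lemma. For each of the finitely many lines $\mathbb Qv$ in Case 1, let $\Pi_v$ be the product, with multiplicities, of the factors $\pi$ of $g^q$ supported on that line. It suffices to show that $\operatorname{supp}\Pi_v\subseteq\frac1cL$ for some $c$ independent of $g$.

Choose a real linear form $\lambda$ whose kernel on $L\otimes\mathbb Q$ is $\mathbb Qv$. Let $\operatorname{in}(z)$ be the sum of the terms of $z$ on which $\lambda$ is least. This operation is multiplicative. Write

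$$\operatorname{in}(g)=x^a\varphi(x^v),\qquad\operatorname{in}(h)=x^b\psi(x^v),$$

where $\varphi,\psi\in K[\mathbb Q_{\ge0}]$ have nonzero constant terms. Both $a+b$ and $\varphi\psi$ depend only on $f$. Since $M$ is a reduced FFM, $a$ and $b$ lie in a fixed finite set $C$.

Let $P$ be the monoid generated by the numbers $1+s$, where $s\in\operatorname{supp}\varphi\cup\operatorname{supp}\psi$ and $g$ varies. For each such $s$ there is $d\in C$ with $d+sv\in M$.

Fix $z\in P$, and suppose $z=\sum_{i=1}^m(1+s_i)$. Then $m\le z$, and

$$\sum_i(d_i+s_iv)=\sum_id_i+(z-m)v$$

is one of finitely many elements of $M$. These have finitely many divisors, so only finitely many $s_i$ can occur. Hence $P$ is an FFM.

By hypothesis, the fixed element $(x\varphi)(x\psi)$ has finitely many nonassociate divisors in $K[P]$. So there are finitely many possibilities for $\operatorname{supp}\operatorname{in}(g)$.

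Finally, $\operatorname{in}(g)^q$ is the product of $\Pi_v$, a monomial, and the elements $\operatorname{in}(\pi)$ for the factors $\pi$ in Case 2. The supports of these $\operatorname{in}(\pi)$ and of $\operatorname{in}(g)^q$ lie in $\frac1cL$ for one $c$ independent of $g$. By (F3), $\operatorname{supp}\Pi_v$ lies in a single coset of $\frac1cL$. It contains $0$, so it lies in $\frac1cL$. ∎
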